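\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\wpi}{\widetilde{\pi}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Smoothing ropes on Enriques manifolds]{Smoothing ropes on Enriques manifolds through their universal covers}
\author{Claude}
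\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14D06, 14D15, 14E20}
\keywords{Ropes, Enriques manifolds, smoothing, \'etale covers, Hilbert scheme}

\begin{abstract}
Let $Y\subset\PP^N$ be an Enriques manifold of index $d$. Mukherjee and Raychaudhury proved that an embedded rope on $Y$, whose conormal bundle is the trace zero module of the universal cover, is a flat limit of hyperk\"ahler or Calabi-Yau manifolds. We give a short proof. The universal cover of the rope is a smooth family over a fat point of length $d$. This fat point is a limit of free orbits of the deck group, and dividing by the group yields the smoothing. The same observation shows that the Hilbert point of the rope is nonsingular exactly when $d\leq 3$.
\end{abstract}

\maketitle

\section{Introduction}

This article is about degenerations of hyperk\"ahler and Calabi-Yau manifolds to non-reduced schemes supported on Enriques manifolds. Its purpose is to derive them from the simplest degeneration to a non-reduced scheme, the collision of $d$ points.

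A rope is a square-zero thickening of a variety by a vector bundle. It is a ribbon when the bundle has rank one (see \cite{BE}). Fong \cite{Fong} and Gonz\'alez \cite{Gon} smoothed ribbons on curves by deforming double covers to embeddings, and Gallego, Gonz\'alez and Purnaprajna \cite{GGP} did so for $K3$ carpets on Enriques surfaces. In \cite{GGP1} the last three authors simplified these arguments into a general criterion, which works as follows. The rope is encoded by a homomorphism on the conormal bundle of its support. The homomorphism is lifted to a section of the normal sheaf of the covering morphism, and this section is integrated in an algebraic semi-universal deformation space. The limit of the images is then identified by a theorem of Gonz\'alez on images of first order deformations (\cite{Gon}, Theorem 3.8) and a comparison of Hilbert polynomials.

Enriques manifolds were introduced by Boissi\`ere, Nieper-Wisskirchen and Sarti \cite{BNS} and by Oguiso and Schr\"oer \cite{OS}. Let $Y\subset\PP^N$ be one, of index $d$. Let $X$ be its universal cover, $G$ the deck group and $\varphi:X\to\PP^N$ the induced morphism, and put
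\[
\sE=K_Y\oplus K_Y^{\otimes 2}\oplus\cdots\oplus K_Y^{\otimes (d-1)}.
\]
The main theorem of Mukherjee and Raychaudhury (\cite{MR}, Theorems 4.1 and 4.2) has two parts. First, $\varphi$ deforms to morphisms that are finite and birational onto their images; for $d\geq 4$ they assume that $\sE(1)$ is globally generated and that $N$ is large enough. Second, for every rope $\wY\subset\PP^N$ on $Y$ with conormal bundle $\sE$, the morphism $\varphi$ deforms to embeddings whose images tend to $\wY$. Their proof, the only one we know, goes through the criterion above and a birationality criterion of the same kind.

We prove both parts, the first without any extra hypothesis. The first follows from the primitive element theorem, with $X$ kept fixed. For the second we pass to the universal cover $\wX$ of the rope itself. Since $\sE$ becomes trivial on $X$, the scheme $\wX$ is an ordinary deformation of $X$ over a fat point $Z$ of length $d$. Now $Z$ is the limit of $d$ points which approach the origin along $d$ coordinate axes permuted by $G$. We extend the deformation over the axes and divide by $G$. The quotient is flat and has central fibre $\wX/G=\wY$ by construction. It is embedded because its central fibre is.

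So there is no limit of images to identify, no normal sheaf cohomology to compute and no formal deformation to algebraize. The hyperk\"ahler and Calabi-Yau cases are treated together. We use no result of \cite{Gon}, \cite{GGP}, \cite{GGP1} or \cite{MR}. Beyond textbook facts, the only input is the unobstructedness of $X$ together with a line bundle, on which the earlier proof also rests. Unlike the criterion of \cite{GGP1}, our argument does not apply to ramified covers.

Two of the ideas have precedents. Dr\'ezet \cite{Dr} relates multiple curves with trivial ideal sheaf to families of smooth curves, and limits of free orbits are the subject of the theory of $G$-Hilbert schemes (see \cite{Nak}).

Section \ref{prelim} fixes notation and lists the standard facts we use. Section \ref{ropes} recalls why the ropes exist and describes their universal covers. Section \ref{smoothing} proves the main theorem (Theorem \ref{main}). It ends by showing that the Hilbert point of $\wY$ is nonsingular if and only if $d\leq 3$ (Proposition \ref{hilb}); the case $d=2$ is \cite{MR}, Proposition 4.3. We do not revisit the parameter counts or the appendix of \cite{MR}.

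\section{Preliminaries and notation}\label{prelim}

All schemes are over $\CC$, and Artin rings are local with residue field $\CC$. To \emph{shrink} a pointed curve $(T,0)$ is to replace it by an affine neighbourhood of $0$.

\subsection{Calabi-Yau and hyperk\"ahler manifolds}\label{cyhk}
A projective manifold $X$ is \emph{Calabi-Yau} if $\dim X\geq 3$, $K_X$ is trivial and $h^{p,0}(X)=0$ for $0<p<\dim X$. It is \emph{hyperk\"ahler} if $\pi_1(X)=1$ and $H^0(\Omega_X^2)=\CC\sigma$ with $\sigma$ symplectic. In both cases $K_X$ is trivial and $H^1(\sO_X)=0$. By Kodaira vanishing, $H^1(L)=0$ for every ample line bundle $L$. Both properties are open in smooth projective families over a curve: Hodge numbers and fundamental groups are constant, so a volume form or a symplectic form extends to the nearby fibres.

\begin{theorem}\label{btt}
Let $X$ be a Calabi-Yau or projective hyperk\"ahler manifold and $L$ a line bundle on $X$. For every surjection $A'\to A$ of Artin rings, every deformation of the pair $(X,L)$ over $A$ lifts to $A'$.
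\end{theorem}

This is the Bogomolov-Tian-Todorov theorem \cite{Ti}, \cite{To} for pairs. In the Calabi-Yau case the line bundle adds no obstruction, as $H^2(\sO_X)=0$. For the hyperk\"ahler case see \cite{Hu}, 1.14, and for both at once see \cite{IM}, Corollary 2.4.

\subsection{Enriques manifolds and ropes}

\begin{definition}
An \emph{Enriques manifold of index $d\geq 2$} is a projective manifold $Y$ of dimension $2n$ such that $K_Y$ has order $d$, the group $G=\pi_1(Y)$ is cyclic of order $d$, and the universal cover $X$ is Calabi-Yau or hyperk\"ahler.
\end{definition}

We fix such a $Y$ and an embedding $Y\subset\PP^N$ with ideal sheaf $\sI$. We write $\pi:X\to Y$ for the covering, $\varphi:X\to\PP^N$ for its composite with the embedding, and $L=\pi^*\sO_Y(1)$.

Let $\omega$ be a holomorphic volume form on $X$. The group $G$ acts on it through a character $\rho$. If $\rho^k=1$, then $\omega^{\otimes k}$ descends to a trivialization of $K_Y^{\otimes k}$, so $d$ divides $k$. Hence $\rho$ is faithful, and $\rho,\dots,\rho^{d-1}$ are the nontrivial characters of $G$.

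\begin{definition}
A \emph{rope on $Y$ with conormal bundle $\sE$} is a scheme $\wY$ containing $Y$ as a closed subscheme whose ideal has square zero and is isomorphic to $\sE$ as an $\sO_Y$-module.
\end{definition}

\subsection{Families, covers and quotients}
We use the following general facts.
\begin{itemize}
\item[(F1)] An \'etale Galois cover extends uniquely, with its group action, to any nilpotent thickening of its base (\cite{EGA}, IV, 18.1.2).
\item[(F2)] Let $S$ be noetherian. A morphism of proper $S$-schemes which is a closed immersion on the fibre over $s\in S$ is a closed immersion over a neighbourhood of $s$ (\cite{EGA}, III, 4.6.7).
\item[(F3)] Let $W$ be flat and projective over a noetherian affine scheme $S$, and let $G$ act on $W$ by $S$-automorphisms. Then $W/G$ is flat and projective over $S$, and its formation commutes with base change. (Flatness and base change hold because averaging splits off the invariants as a direct summand.)
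\item[(F4)] Let $W$ be flat and proper over an Artin ring $A$, and let $\mathscr{M}$ be a line bundle whose restriction to the closed fibre has $H^1=0$. Then $H^0(\mathscr{M})$ is free over $A$ and its formation commutes with base change (\cite{Har}, III, 12.11). In particular, sections defined over a quotient of $A$ lift to $A$.
\end{itemize}

\section{Ropes on Enriques manifolds and their universal covers}\label{ropes}

The main theorem applies to any embedded rope with conormal bundle $\sE$. To show that such ropes exist we reproduce the general position argument of \cite{MR}, Proposition 3.4.

\begin{proposition}\label{exist}
If $\sE(1)$ is globally generated and $N\geq 4n+d-1$, then there is a rope $\wY\subset\PP^N$ on $Y$ with conormal bundle $\sE$.
\end{proposition}

\begin{proof}
By the Euler sequence, $\mathscr{H}om(\sI/\sI^2,\sE)$ is a quotient of $\sE(1)^{\oplus(N+1)}$, so it is globally generated. In each fibre the non-surjective maps have codimension $(N-2n)-(d-1)+1>\dim Y$. A general homomorphism $\sI/\sI^2\to\sE$ is therefore surjective at every point. The kernel of the resulting map $\sI\to\sE$ is the ideal of the required rope.
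\end{proof}

For the rest of this section let $\wY\subset\PP^N$ be any rope on $Y$ with conormal bundle $\sE$. By (F1), $\pi$ extends to an \'etale cover $\wpi:\wX\to\wY$ with $\wX/G=\wY$. Let
\[
R=\CC[x_1,\dots,x_{d-1}]/(x_1,\dots,x_{d-1})^2,\qquad Z=\Spec R,
\]
where $G$ acts on $x_k$ through $\rho^k$.

\begin{lemma}\label{cover}
There is an equivariant isomorphism $R\cong H^0(\sO_{\wX})$. The resulting morphism $p:\wX\to Z$ is flat, with closed fibre $X$.
\end{lemma}

\begin{proof}
Since $\wpi$ is flat, the ideal of $X$ in $\wX$ is $\pi^*\sE=\bigoplus_{k=1}^{d-1}K_X^{\otimes k}$. Let $x_k$ be the global section of this ideal given by $\omega^{\otimes k}$, and let $V$ be the span of the $x_k$. Then $V^2=0$, and the sequence
\begin{equation}\label{ses}
0\to V\otimes_{\CC}\sO_X\to\sO_{\wX}\to\sO_X\to 0
\end{equation}
is exact. Hence $H^0(\sO_{\wX})=\CC\oplus V=R$ and $\sO_{\wX}/V\sO_{\wX}=\sO_X$. The first map in \eqref{ses} is then the multiplication map $V\otimes_R\sO_{\wX}\to\sO_{\wX}$. Its injectivity is the local criterion for flatness.
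\end{proof}

Next we regard $p$ as a morphism from $Z$ to a Hilbert scheme. The line bundle $\wL=\wpi^*\sO_{\wY}(1)$ is ample and carries a $G$-action. Choose $m>0$ with $\wL^{\otimes m}$ very ample. A basis of $H^0(\wL^{\otimes m})$ consisting of eigenvectors gives an embedding $j:\wX\hookrightarrow\PP^M$, equivariant for a diagonal action on $\PP^M$. Put
\[
P=\PP^N\times\PP^M,\qquad H=\operatorname{Hilb}(P),
\]
with $G$ acting trivially on $\PP^N$. Then $(\wpi,j,p)$ embeds $\wX$ in $P\times Z$ as a $G$-stable subscheme, flat over $Z$. This subscheme is classified by an equivariant morphism
\[
h:Z\to H,
\]
which sends the closed point to the $G$-fixed point $o=[X]$.

\begin{lemma}\label{smooth}
The scheme $H$ is smooth at $o$.
\end{lemma}

\begin{proof}
This is the usual lifting argument (compare \cite{Sz}, Section 1). Let $A'\to A$ be a surjection of Artin rings and $X_A\subset P_A$ a deformation of $X$. Let $L_A$ be the restriction of $\sO(1,0)$ to $X_A$. The bundle $\sO(-m,1)$ is trivial on $X$. As $H^1(\sO_X)=0$, a trivializing section lifts to $X_A$ by (F4). So the map $X_A\to P_A$ is given by sections of $L_A$ and of $L_A^{\otimes m}$.

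Lift $(X_A,L_A)$ to $A'$ by Theorem \ref{btt}. As $H^1(L)=H^1(L^{\otimes m})=0$, the sections lift too. They define a morphism $X_{A'}\to P_{A'}$, which is a closed immersion by (F2).
\end{proof}

\section{Smoothing and the Hilbert point}\label{smoothing}

We can now prove the main theorem. It contains Theorems 4.1 and 4.2 of \cite{MR}.

\begin{theorem}\label{main}
Let $Y\subset\PP^N$ be an Enriques manifold of index $d$, with universal cover $X$. Call a \emph{deformation of $\varphi$} a $T$-morphism $\Phi:\sX\to\PP^N_T$ with $\Phi_0=\varphi$, where $(T,0)$ is a smooth irreducible pointed affine algebraic curve and $\sX$ is irreducible and is smooth and projective over $T$.
\begin{itemize}
\item[(i)] There is a deformation of $\varphi$ such that $\Phi_t$ is finite and birational onto its image for all $t\neq 0$.
\item[(ii)] Let $\wY\subset\PP^N$ be a rope on $Y$ with conormal bundle $\sE$. There is a deformation of $\varphi$ such that
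\begin{itemize}
\item[(1)] every $\sX_t$ is hyperk\"ahler if $X$ is, and Calabi-Yau if $X$ is;
\item[(2)] $\Phi_t$ is a closed immersion for all $t\neq 0$;
\item[(3)] the scheme-theoretic image of $\Phi$ is flat over $T$, with fibre $\wY$ over $0$ and fibre $\Phi_t(\sX_t)$ over $t\neq 0$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (i)]
Since $K_Y$ is torsion, Kodaira vanishing and Riemann-Roch give
\[
h^0(K_Y(1))=\chi(K_Y(1))=\chi(\sO_Y(1))=h^0(\sO_Y(1))>0.
\]
Take $0\neq s\in H^0(K_Y(1))$ and put $u=\pi^*s/\omega\in H^0(L)$. Choose coordinates $y_0,\dots,y_N$ such that $[0:\dots:0:1]\notin Y$ and $y_0|_Y\neq 0$. The formula
\[
\Phi_t=[y_0:\dots:y_{N-1}:y_N+tu],\qquad t\in\mathbb{A}^1,
\]
defines a deformation of $\varphi$ with total space $X\times\mathbb{A}^1$. Each $\Phi_t$ is finite because $L$ is ample.

Let $F=\CC(y_1/y_0,\dots,y_{N-1}/y_0)\subset\CC(Y)$, and put $a=y_N/y_0$ and $b=u/y_0$. Projection from $[0:\dots:0:1]$ is finite on $Y$, so $\CC(X)$ is finite over $F$. We have $F(a)=\CC(Y)$, and $G$ acts on $b$ through the faithful character $\rho^{-1}$. Therefore $F(a,b)=\CC(X)$. It follows that two distinct $F$-embeddings of $\CC(X)$ in $\overline{F}$ agree on $a+tb$ for at most one $t$. Thus $F(a+tb)$, the function field of $\Phi_t(X)$, equals $\CC(X)$ for all but finitely many $t$. Remove the nonzero exceptions from $\mathbb{A}^1$.
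\end{proof}

\begin{proof}[Proof of (ii)]
Let $h:Z\to H$ be the morphism attached to $\wY$ in Section \ref{ropes}, and let $\Theta$ be the tangent space of $H$ at $o$.

\smallskip
\noindent\underline{\textit{Step 1.}} \textit{We extend $h$ to a curve with $d$ branches permuted by $G$.}

Let $\CC[G]$ be the regular representation, with basis $(e_g)_{g\in G}$, and let
\[
U=\Big\{\sum a_ge_g:\ \sum a_g=0\Big\}.
\]
Both $U$ and the tangent space of $Z$ are the sum of the nontrivial characters of $G$, so we may identify them. Extend $dh:U\to\Theta$ to an equivariant linear map $\lambda:\CC[G]\to\Theta$ by sending $\sum e_g$ to zero.

By Lemma \ref{smooth} there are a smooth irreducible affine curve $(T,0)$, a generator $z$ of the ideal of $0$, and a morphism $\gamma:T\to H$ with
\[
\gamma(0)=o,\qquad d\gamma_0(\partial/\partial z)=\lambda(e_1).
\]
(Take \'etale coordinates on $H$ at $o$ and pull back a parametrized line.) Glue $d$ copies $B_g$ of $T$, indexed by $g\in G$, at their origins. The result is
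\[
C=\Spec\Big\{(f_g)\in\prod_{g\in G}\sO(T):\ f_g(0)\text{ is independent of }g\Big\}.
\]
The group acts on $C$ over $T$ by $gB_{g'}=B_{gg'}$. The morphism $C\to T$ is finite, and it is flat because $\sO(C)$ is torsion free.

The common origin of the branches has ideal $\mathfrak{m}=\prod z\sO(T)$, and $\mathfrak{m}^2=\prod z^2\sO(T)=z\mathfrak{m}$. So the tangent space of $C$ there is $\CC[G]$, where $e_g$ is the vector $\partial/\partial z$ on $B_g$. It also follows that the fibre $C_0=\{z=0\}$ is a single point whose maximal ideal has square zero, with tangent space $\ker(dz)=U$. Such a scheme is determined by its tangent space, so $C_0=Z$ equivariantly.

The morphisms $g\circ\gamma:B_g\to H$ all send the origin to $o$. They therefore glue to an equivariant morphism $\Gamma:C\to H$, and $d\Gamma(e_g)=g\lambda(e_1)=\lambda(e_g)$. A pointed morphism from $Z$ is determined by its differential, so $\Gamma|_{C_0}=h$.

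\smallskip
\noindent\underline{\textit{Step 2.}} \textit{We divide by $G$.}

Let $W\subset P\times C$ be the family classified by $\Gamma$. It is $G$-stable, it is flat and projective over $T$, and its fibre over $0$ is $\wX$. By (F3), $\sY=W/G$ is flat and projective over $T$, and
\[
\sY_0=\wX/G=\wY.
\]
The projection $W\to\PP^N_T$ is $G$-invariant, so it descends to a morphism $\sY\to\PP^N_T$. Over $0$ this is the given embedding of $\wY$. After shrinking $T$ it is a closed immersion, by (F2).

Let $\sX$ be the restriction of $W$ to the branch $B_1=T$, and let $\Phi$ be the composite $\sX\to\sY\subset\PP^N_T$. Then $\sX_0=X$ and $\Phi_0=\varphi$. After shrinking again, $\sX\to T$ is smooth with connected fibres and satisfies (1), by \S\ref{cyhk}. In particular $\sX$ is irreducible.

Over $T\setminus\{0\}$ the scheme $W$ is the disjoint union of the $d$ translates of $\sX$. Hence $\sX\to\sY$ is an isomorphism there, which proves (2). The kernel of $\sO_{\sY}\to\Phi_*\sO_{\sX}$ is then supported over $0$, and it vanishes because $\sY$ is flat. So $\sY$ is the scheme-theoretic image of $\Phi$, which proves (3).
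\end{proof}

The fat point $Z$ also governs the Hilbert scheme of $\PP^N$ near $\wY$. The computation in Step 2 below is a known one in the theory of abelian covers (see \cite{Pa}). It matches Tonini's theorem \cite{Ton} that the stack of $\mu_d$-covers is smooth exactly for $d\leq 3$.

\begin{proposition}\label{hilb}
Let $\wY\subset\PP^N$ be a rope on $Y$ with conormal bundle $\sE$. The Hilbert scheme of $\PP^N$ is nonsingular at $[\wY]$ if and only if $d\leq 3$.
\end{proposition}

\begin{proof}
By a \emph{$G$-deformation of $R$} over an Artin ring $A$ we mean a flat $A$-algebra $R_A$ with an $A$-linear $G$-action and an equivariant identification $R_A\otimes_A\CC=R$.

Let $\wY_A\subset\PP^N_A$ be a deformation of $\wY$, and let $\wX_A\to\wY_A$ be the \'etale cover extending $\wpi$. By \eqref{ses} we have $H^1(\sO_{\wX})=H^1(\wL^{\otimes m})=0$. Hence, by (F4), $R_A=H^0(\sO_{\wX_A})$ is a $G$-deformation of $R$ whose formation commutes with base change.

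\smallskip
\noindent\underline{\textit{Step 1.}} \textit{If $A'\to A$ is surjective, every $G$-deformation $R_{A'}$ lifting $R_A$ comes from a lifting of $\wY_A$.}

The morphism $\wX_A\to\Spec R_A$ is flat, by Lemma \ref{cover} and the fibrewise criterion for flatness. By (F4) and projection to eigenspaces, the sections defining $j$ lift to eigenvectors on $\wX_A$. So $h$ extends to an equivariant morphism $\Spec R_A\to H$ classifying $\wX_A$.

By Lemma \ref{smooth}, $\widehat{\sO}_{H,o}$ is a power series ring, and we may take its variables to be eigenvectors of $G$. Lifting their images in $R_A$ to eigenvectors in $R_{A'}$, we extend the morphism equivariantly to $\Spec R_{A'}$. Let $W$ be the family it classifies. By (F3) and (F2), $W/G$ is a subscheme of $\PP^N_{A'}$, flat over $A'$, which lifts $\wY_A$.

As $G$ acts freely, $W\to W/G$ is the \'etale cover extending $\wpi$. The map $R_{A'}\to H^0(\sO_W)$ is an isomorphism, since it is a map of free $A'$-modules which is an isomorphism modulo the maximal ideal.

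\smallskip
\noindent\underline{\textit{Step 2.}} \textit{We determine when $G$-deformations of $R$ lift.}

A $G$-deformation over $A$ has a basis of eigenvectors $x_0=1,x_1,\dots,x_{d-1}$ lifting that of $R$, which we index by $\mathbb{Z}/d$. Its multiplication has the form $x_kx_l=a_{k,l}x_{k+l}$, where $a_{k,l}=a_{l,k}$ lies in the maximal ideal of $A$ if $k,l\neq 0$. The only further constraint is associativity.

For $d=2$ associativity is automatic, and for $d=3$ it says $a_{1,2}=a_{1,1}a_{2,2}$. In both cases every $G$-deformation lifts along every surjection of Artin rings. By Step 1 the Hilbert scheme is nonsingular at $[\wY]$.

Let $d\geq 4$. Over $\CC[\epsilon]/(\epsilon^2)$ put $x_1^2=\epsilon x_2$ and $x_2x_{-1}=\epsilon x_1$, and let all other products of two of $x_1,\dots,x_{d-1}$ be zero. All triple products of these elements vanish, so this is a $G$-deformation. In a lifting to $\CC[\epsilon]/(\epsilon^3)$, the identity $(x_1x_2)x_{-1}=x_1(x_2x_{-1})$ would give
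\[
a_{1,2}\,a_{3,-1}=a_{1,1}\,a_{2,-1}.
\]
The right side is $\epsilon^2$. The left side is zero, because $a_{1,2}\in(\epsilon^2)$ and $a_{3,-1}\in(\epsilon)$. So there is no lifting. Step 1, applied with $A=\CC$, now gives a first order deformation of $\wY$ which does not extend to second order. Hence $[\wY]$ is a singular point.
\end{proof}

Enriques manifolds of indices $2$, $3$ and $4$ exist (\cite{BNS}, \cite{OS}), so by Proposition \ref{exist} both alternatives occur.

\end{document}
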